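\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\allowdisplaybreaks

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\reg}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
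\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A resolution of tensor products of tautological bundles]
{A resolution of tensor products of tautological bundles under the
Bridgeland--King--Reid--Haiman equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve the Bridgeland--King--Reid--Haiman image of an arbitrary tensor product
of tautological bundles on the Hilbert scheme of $n$ points on a surface. The
resolution is explicit, and its terms are built from tensor bundles on the partial
diagonals. We determine these bundles by a positive combinatorial formula and give
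their ranks in closed form. More generally, consider any bundle obtained from
tautological, cotangent and Procesi bundles by tensor operations, duals included.
We show that its image is an iterated extension of tensor bundles on partial
diagonals, each placed in the degree given by half its codimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth quasi-projective complex surface and $X^{[n]}$ its
\textit{Hilbert scheme of $n$ points}. A vector bundle $E$ on $X$ induces the
\textit{tautological bundle} $E^{[n]}$, whose fibre at a subscheme $\xi$ is
$\Ho^0(\xi,E_{|\xi})$. A standard tool for studying tensor products of such bundles
is the \textit{Bridgeland--King--Reid--Haiman equivalence} (\cite{BKR}, \cite{Hai1})
\[\Phi\colon \D^b(X^{[n]})\xrightarrow{\ \simeq\ }\D^b_{\sym_n}(X^n)\,.\]
For a single tautological bundle, Scala \cite{Sca1} found a resolution
\[0\to\Phi(E^{[n]})\to C^0_E\to C^1_E\to\dots\to C^{n-1}_E\to 0\]
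in which $C^0_E=\bigoplus_i\pr_i^*E$, and $C^c_E$ is a sum of pull-backs of $E$ to
partial diagonals of codimension $2c$. Using Haiman's vanishing theorem \cite{Hai2},
he also showed that
\[R:=\Phi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})\]
is a sheaf. The main theorem of Krug's paper \cite{Kru} identifies $R$ inside
$K_0:=C^0_{E_1}\otimes\dots\otimes C^0_{E_k}$, as the iterated kernel of morphisms to
sheaves on the pairwise diagonals. These morphisms are not surjective. The problem
raised in \cite{Kru} is therefore to continue the description to the right, by
sheaves whose cohomology can be read off from the surface. Krug does this for $n=2$,
for all $n$ outside a subset of codimension four, and for $k=3$ after taking
$\sym_n$-invariants. For symmetric powers of the tautological bundle of a line bundle,
Scala \cite{Sca2} has a similar kernel description, and a filtration of the invariants
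when $n=2$ or $k\le4$. For all $n$ and $k$, Arbesfeld \cite{Arb} proved that the
generating series of the Euler characteristics are rational.

We construct a resolution of $R$ itself for all $n$ and $k$. Let $K^{ij}\subset K_0$
be the subsheaf given by the conditions along the single diagonal $\Delta_{ij}$. Let
$\Lambda^\bullet$ be the multilinear part of the Chevalley--Eilenberg complex of the
free Lie algebra on odd generators $\xi_1,\dots,\xi_n$, and let $\Lambda^\bullet_{ij}$
be spanned by the monomials which contain $[\xi_i,\xi_j]$. We set
\[C^\bullet:=(\Lambda^\bullet\otimes K_0)\Big/\sum_{i<j}\Lambda_{ij}^\bullet\otimes K^{ij}\,.\]
The results are as follows.
\begin{itemize}
\item The sequence $0\to R\to C^0\to\dots\to C^{n-1}\to0$ is exact
(Theorem \ref{main}). Exactness at $C^0$ is Krug's theorem, and the case $k=1$ is
Scala's resolution. It is the only resolution of $R$ whose $c$-th term is
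Cohen--Macaulay of codimension $2c$ and supported on diagonals of that codimension
(Proposition \ref{unique}).
\item Up to a natural filtration, the terms are sums of exterior products of bundles
\[W_{b,|T|}(\Omega_X)\otimes\bigotimes_{\alpha\in T}E_\alpha\quad,\quad T\subset[k]\,,\]
where the $W_{n,k}$ are representations of $\GL_2$ which do not depend on $X$
(Proposition \ref{terms}). The character of $W_{n,k}$ is a sum of Tutte polynomials
without cancellation, and for $k\ge1$
\[\dim W_{n,k}=\frac{k!}{n(n+k)}\,[s^k]\,(1+s)\bigl(k+(n+k)s\bigr)^{n-1}e^{ns}\]
(Theorem \ref{character}).
\item Let $F$ be any bundle obtained from tautological bundles, the cotangent bundle
and the Procesi bundle by sums, tensor products, duals and Schur functors. Then
$\Phi(F)$ need not be a sheaf. Nevertheless, it is an iterated extension of tensor
bundles on partial diagonals, and a diagonal of codimension $2c$ contributes only in
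degree $c$ (Theorem \ref{general}).
\end{itemize}
This yields formulas for Euler characteristics and bicharacteristics for all $n$
(Corollaries \ref{euler} and \ref{eulergen}). We do not compute the differentials of
the resulting spectral sequences for the individual cohomology groups, nor the
extension classes in the last result.

Several of the ideas come from elsewhere. The complex $\Lambda^\bullet$ underlies
Getzler's resolution in the topology of configuration spaces \cite{Get}. Lie
superalgebras defined by similar relations in one variable are studied in \cite{DFR}.
The exactness proof uses the argument of the acyclicity lemma of Peskine and Szpiro
\cite{PS}. The character is computed by the method of Blasiak, Haiman, Morse, Pun and
Seelinger \cite{BHMPS}. A related positive series appears in \cite{CM}, and
polynomiality results for characters of this kind are due to Mellit \cite{Mel}. The
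last result is modelled on the theory of perverse coherent sheaves \cite{AB}.
Dumanski \cite{Dum} has used equivariance under a Lie algebroid to make such sheaves
of finite length. What is special in our situation is that the strata have smooth
closures, so that the simple objects which occur are shifted vector bundles.

\section{Notations and conventions}
\begin{enumerate}
\item The surface $X$ is connected. The sheaves $E_1,\dots,E_k$ on $X$ are locally
free of ranks $r_1,\dots,r_k$. We write $[n]=\{1,\dots,n\}$ and
$E_T=\bigotimes_{\alpha\in T}E_\alpha$ for $T\subset[k]$. The set $\N$ contains $0$.
\item The letters $P,Q$ denote partitions of the set $[n]$, regarded as sets of blocks.
We write $Q\le P$ if $Q$ refines $P$, and we set $c(P):=n-|P|$.
\item The partial diagonal $\Delta_P\cong X^P$ is defined by $x_i=x_j$ for $i,j$ in the
same block. It has codimension $2c(P)$. The open set $V_P$ is defined by $x_i\ne x_j$
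for $i,j$ in different blocks. The sets $U_P:=\Delta_P\cap V_P$ stratify $X^n$, and
$V_P=\bigcup_{Q\le P}U_Q$.
\item We set $Z_c:=\bigcup_{c(P)\ge c}\Delta_P$. The small diagonal is
$\Delta=Z_{n-1}$. For $c(P)\le c<n$, the subset $Z_c\cap\Delta_P$ has codimension
$2(c-c(P))$ in $\Delta_P$.
\item The standard representation of $\GL_2$ is $\V$, with basis $u,v$ of weights
$t_1,t_2$. A representation $W$ of $\GL_2$ gives an associated bundle $W(\Omega_X)$,
normalised by $\V(\Omega_X)=\Omega_X$.
\item The unit vectors of $\Z^n\subset\C^n$ are $\eps_i$, and
$\eps_I=\sum_{i\in I}\eps_i$. The symbol $[s^k]$ extracts the coefficient of $s^k$.
Local cohomology sheaves are denoted by $\cH^i_Z$.
\end{enumerate}

\section{Vector bundles under the Bridgeland--King--Reid--Haiman equivalence}
\subsection{Tautological bundles}
Let $I^nX=(X^{[n]}\times_{S^nX}X^n)_{\mathrm{red}}$ be the isospectral Hilbert scheme,
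with projections $p\colon I^nX\to X^n$ and $q\colon I^nX\to X^{[n]}$. Then
$\Phi=Rp_*q^*$. By \cite{Hai1}, the variety $I^nX$ is Cohen--Macaulay of dimension $2n$
and $q$ is finite and flat. By \cite{Bri}, the fibres of $p$ over $U_P$ have dimension
$c(P)$.

For a line bundle $L$ on $X$, let $\mathcal D_L$ be the pull-back to $X^{[n]}$ of the
descent of $L^{\boxtimes n}$ to $S^nX$. We have (see \cite{Sca1}, \cite{Kru})
\begin{equation}\label{coh}
\Ho^*(X^{[n]},F)\cong\Ho^*(X^n,\Phi(F))^{\sym_n}\quad,\quad
\Phi(F\otimes\mathcal D_L)\simeq\Phi(F)\otimes L^{\boxtimes n}\,.
\end{equation}

For $i\neq j$, let $C^{ij}_E\subset C^0_E=\bigoplus_{h=1}^n\pr_h^*E$ consist of the
sections $(s_h)$ with $s_{i|\Delta_{ij}}=s_{j|\Delta_{ij}}$. We define two subsheaves
of $K_0=\bigotimes_\alpha C^0_{E_\alpha}$ by
\[K^{ij}:=\operatorname{im}\Bigl(\bigotimes_\alpha C^{ij}_{E_\alpha}\to K_0\Bigr)\quad,\quad
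R:=\operatorname{im}\Bigl(\bigotimes_\alpha\bigcap_{i<j}C^{ij}_{E_\alpha}\to K_0\Bigr)\,.\]
Thus $R\subset K^{ij}$, and $K^{ij}=K_0$ away from $\Delta_{ij}$.

\begin{theorem}[{\cite{Sca1}; see \cite[Section 3]{Kru}}]\label{scala}
There is a natural isomorphism $\Phi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})\simeq R$ in
$\D^b_{\sym_n}(X^n)$. It is compatible with permutations of the tensor factors.
\end{theorem}

\subsection{A depth estimate}
\begin{defin}
An object $\F\in\D^b(X^n)$ is \textit{perverse} if for every $c$ we have
\[\supp\cH^c(\F)\subset Z_c\qquad\text{and}\qquad\cH^i_{Z_c}(\F)=0\ \text{ for } i<c\,.\]
\end{defin}

\begin{lemma}\label{perverse}
For every vector bundle $F$ on $X^{[n]}$, the object $\Phi(F)$ is perverse.
\end{lemma}
\begin{proof}
The first condition follows from the dimension of the fibres of $p$. Since $I^nX$ is
Cohen--Macaulay of dimension $2n$, Grothendieck duality gives
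\[R\mathcal Hom(\Phi(F),\omega_{X^n})\simeq Rp_*(q^*F^\vee\otimes\omega_{I^nX})\,,\]
where $\omega_{I^nX}$ is a sheaf. Let $x\in U_P$ be a point, not necessarily closed.
The stalk of the right-hand side at $x$ has cohomology only in degrees $\le c(P)$.
Hence $\Phi(F)_x$ is represented by a finite complex of free modules in degrees
$\ge-c(P)$. Its depth is therefore at least $\dim\reg_x-c(P)\ge c(P)$. So $\Phi(F)$ has
depth at least $c$ at every point of $Z_c$, which is the second condition.
\end{proof}

\section{Resolution of $\Phi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})$}
\subsection{Construction of the complex $C^\bullet$}
For a non-empty finite set $B$, let $\mathfrak f(B)$ be the free graded Lie algebra on
generators $\xi_i$, $i\in B$, of degree one. Let $\Lambda_B\subset\mathfrak f(B)$ be
spanned by the Lie monomials containing every generator exactly once.

The Chevalley--Eilenberg chain complex $\Sym(\mathfrak f([n])[1])$ has a differential of
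degree $+1$, which replaces two factors by their bracket. Let $\Lambda^\bullet$ be its
direct summand in which every generator occurs exactly once. Then
\[\Lambda^c=\bigoplus_{c(P)=c}\Lambda_P\quad,\quad\Lambda_P=\bigotimes_{B\in P}\Lambda_B\,,\]
where $\Lambda_B$ has degree $|B|-1$ and the factors commute by the Koszul sign rule.
This is a complex of $\sym_n$-representations, and $\Lambda^0$ is the trivial one.
The homology of a free Lie algebra is spanned by $1$ and the generators. Hence
\begin{equation}\label{lieexact}
\Lambda^\bullet\text{ is exact for }n\ge2\,.
\end{equation}
Let $\Lambda_{ij}^\bullet\subset\Lambda^\bullet$ be spanned by the products of Lie
monomials one of which contains $[\xi_i,\xi_j]$ as a sub-bracket. It is a subcomplex,
and it is the sum of its intersections with the $\Lambda_P$.

\begin{defin}
We set $N^\bullet:=\sum_{i<j}\Lambda^\bullet_{ij}\otimes_\C K^{ij}$ and
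$C^\bullet:=(\Lambda^\bullet\otimes_\C K_0)/N^\bullet$.
\end{defin}

This is a complex of coherent $\sym_n$-sheaves. It is functorial in the $E_\alpha$ and
compatible with permuting them. It begins with
\[C^0=K_0\longrightarrow C^1=\bigoplus_{i<j}K_0/K^{ij}\,,\]
so the inclusion $R\subset K_0$ is an augmentation. We have
$C^c=\bigoplus_{c(P)=c}C_P$, where $C_P$ is a quotient of $\Lambda_P\otimes K_0$. The
differential merges blocks, so $C^\bullet_{\le P}:=\bigoplus_{Q\le P}C_Q$ is a quotient
complex.

For $\emptyset\ne B\subset[n]$ and $T\subset[k]$, we can apply the same constructions to
the bundles $E_\alpha$, $\alpha\in T$, on $X^B$. We denote the results by $K_0(B,T)$,
$K^{ij}(B,T)$, $R(B,T)$ and $C^\bullet(B,T)$. The last term of this complex is
\[\W(B,T):=C^{|B|-1}(B,T)\,.\]

\begin{lemma}\label{product}
Let $P$ be a partition of $[n]$. In the following sums, $g$ runs through the maps
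$[k]\to P$.
\begin{enumerate}
\item On $X^n$ we have
\[C^\bullet_{\le P}\cong\bigoplus_g\mathop{\boxtimes}_{B\in P}C^\bullet(B,g^{-1}(B))\quad,\quad
C_P\cong\bigoplus_g\mathop{\boxtimes}_{B\in P}\W(B,g^{-1}(B))\,.\]
\item On $V_P$ we have $C^\bullet=C^\bullet_{\le P}$ and
$R=\bigoplus_g\boxtimes_{B\in P}R(B,g^{-1}(B))$.
\item The sheaf $\W(B,T)$ is supported on the small diagonal of $X^B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Grouping the summands of every $C^0_{E_\alpha}$ according to the blocks gives
$K_0=\bigoplus_g\boxtimes_BK_0(B,g^{-1}(B))$. If $i,j$ lie in one block $B$, then
$K^{ij}$ is obtained by replacing the factor $K_0(B,g^{-1}(B))$ by $K^{ij}(B,g^{-1}(B))$.
Similarly, the quotient complex $\bigoplus_{Q\le P}\Lambda_Q$ is the tensor product of
the complexes $\Lambda^\bullet(B)$ of the blocks. The image of $\Lambda^\bullet_{ij}$ in it
is obtained by replacing $\Lambda^\bullet(B)$ by $\Lambda^\bullet_{ij}(B)$ if $i,j\in B$,
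and it is zero if $i,j$ lie in different blocks. Now (i) follows from the right
exactness of the tensor product.

On $V_P$ we have $C^{ij}_E=C^0_E$ and $K^{ij}=K_0$ whenever $P$ separates $i$ and $j$.
This gives the formula for $R$. If $Q\not\le P$, some block $B$ of $Q$ meets at least two
blocks of $P$. Divide $\mathfrak f(B)$ by the ideal generated by the $[\xi_i,\xi_j]$ with
$i,j$ separated by $P$. The quotient is the direct product of the non-trivial
$\mathfrak f(B\cap B')$, $B'\in P$, so the image of $\Lambda_B$ in it is zero. Thus
$\Lambda_Q$ lies in the sum of the corresponding $\Lambda^\bullet_{ij}$, and $C_Q$
vanishes on $V_P$. This proves (ii). Taking for $Q$ the partition with one block gives
(iii), since the $V_P$ with $|P|\ge2$ cover $X^n\setminus\Delta$.
\end{proof}

\subsection{The terms of $C^\bullet$}
Let $\varrho_n$ be the standard representation of $\sym_n$, of dimension $n-1$. Set
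\[\mathsf A:=\C[u_i-u_j,v_i-v_j\mid i,j\in[n]]=\Sym(\varrho_n\otimes\V)\quad,\quad
\mathsf K:=(\C^n)^{\otimes k}\otimes\mathsf A\,.\]
Let $\mathsf K^{ij}\subset\mathsf K$ be the $\mathsf A$-submodule generated by the
$k$-fold tensor products of the vectors
\[\eps_h\ \ (h\ne i,j)\,,\qquad\eps_i+\eps_j\,,\qquad(u_i-u_j)\eps_i\,,\qquad(v_i-v_j)\eps_i\,.\]

\begin{defin}
We define the representation $W_{n,k}$ of $\GL_2\times\sym_n\times\sym_k$ by
\[W_{n,k}:=(\Lambda^{n-1}\otimes\mathsf K)\Big/\sum_{i<j}\Lambda^{n-1}_{ij}\otimes\mathsf K^{ij}\,.\]
\end{defin}

\begin{prop}\label{terms}
The representation $W_{n,k}$ is finite-dimensional. The powers of the ideal of
$\Delta\cong X$ define a finite filtration of $\W:=\W([n],[k])$, and there is an
equivariant isomorphism
\[\gr\W\cong W_{n,k}(\Omega_X)\otimes E_1\otimes\dots\otimes E_k\,.\]
Consequently, $C_P$ has a finite filtration by subsheaves whose associated graded sheaf
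is the vector bundle
\[\bigoplus_{g\colon[k]\to P}\ \mathop{\boxtimes}_{B\in P}
\Bigl(W_{|B|,|g^{-1}(B)|}(\Omega_X)\otimes E_{g^{-1}(B)}\Bigr)\]
on $\Delta_P\cong X^P$. In particular, $C^c$ is zero or Cohen--Macaulay of codimension $2c$.
\end{prop}
\begin{proof}
Choose \'etale coordinates $u,v$ and frames of the $E_\alpha$ on an open subset
$U\subset X$. Near $\Delta\cap U^n$, the ideal of $\Delta_{ij}$ is generated by $u_i-u_j$
and $v_i-v_j$. Hence $\W$ is there the pull-back of
$W_{n,k}\otimes\bigotimes_\alpha\C^{r_\alpha}$ along the flat morphism
$U^n\to\Spec\mathsf A$, and $\Delta$ is the fibre over the origin. For $U=X=\A^2$ this
description holds on all of $X^n$. So Lemma \ref{product} (iii) shows that the finitely
generated $\mathsf A$-module $W_{n,k}$ is supported at the origin, hence
finite-dimensional.

The conormal bundle of $\Delta$ is $\varrho_n\otimes\Omega_X$. Thus there is a canonical
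surjection
\[(\Lambda^{n-1}\otimes\mathsf K)(\Omega_X)\otimes E_{[k]}=\Lambda^{n-1}\otimes\gr K_0
\longrightarrow\gr\W\,.\]
The module $W_{n,k}$ is graded and generated in degree zero, so it equals its own
associated graded module. By flatness, the kernel of the surjection agrees over every
$U$ as above with the subbundle associated to
$\sum\Lambda_{ij}^{n-1}\otimes\mathsf K^{ij}$. This gives the formula for $\gr\W$. The
rest follows from Lemma \ref{product} (i).
\end{proof}

\subsection{Exactness}
\begin{theorem}\label{main}
For all $n\ge1$ and all locally free sheaves $E_1,\dots,E_k$ on $X$, the sequence
\[0\to\Phi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})\to C^0\to C^1\to\dots\to C^{n-1}\to0\]
of $\sym_n$-equivariant sheaves on $X^n$ is exact.
\end{theorem}
\begin{proof}
By Theorem \ref{scala}, the sequence is the augmented complex $\tilde C^\bullet$ with
$\tilde C^{-1}=R$. For $n=1$ we have $R=K_0$. For $n=2$ we have $R=K^{12}$ and
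$C^1=K_0/K^{12}$. Let $n\ge3$, and assume the theorem for fewer points and any number
of bundles.

If $|P|\ge2$, then Lemma \ref{product} and the K\"unneth formula show that
$\tilde C^\bullet$ is exact on $V_P$. Hence its cohomology sheaves are supported on
$\Delta$, and $\cH^i(\tilde C^\bullet)=\cH^i_\Delta(\tilde C^\bullet)$. Consider the
spectral sequence
\[\cH^j_\Delta(\tilde C^c)\Longrightarrow\cH^{c+j}_\Delta(\tilde C^\bullet)\,.\]
For $c=-1$, a non-zero term has $j\ge n-1$ by Lemma \ref{perverse}. For $0\le c\le n-1$,
a non-zero term has $j\ge2(n-1-c)$ by Proposition \ref{terms}, so that $c+j\ge n-1$.
It follows that $\cH^i(\tilde C^\bullet)=0$ for $i<n-2$.

The degrees $n-2$ and $n-1$ remain. They are positive, so \eqref{lieexact} gives
$\cH^i(\tilde C^\bullet)\cong\cH^{i+1}(N^\bullet)$ in these degrees. As $N^n=0$, it suffices
to show that $N^{n-2}\to N^{n-1}$ is surjective. A Lie monomial in $n\ge3$ generators
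which contains $[\xi_i,\xi_j]$ is the bracket of two monomials, one of which contains
$[\xi_i,\xi_j]$. Up to sign, it is the differential of their product. Therefore every
map $\Lambda_{ij}^{n-2}\to\Lambda_{ij}^{n-1}$ is surjective, and so is
$N^{n-2}\to N^{n-1}$.
\end{proof}

\begin{prop}\label{unique}
Let $0\to R\to D^0\to D^1\to\cdots$ be exact. Assume that every $D^c$ is a coherent sheaf
supported on $Z_c$ which is zero or Cohen--Macaulay of pure codimension $2c$. Then the
identity of $R$ extends to a unique isomorphism $D^\bullet\cong C^\bullet$.
\end{prop}
\begin{proof}
Let $R^c=\ker(D^c\to D^{c+1})$, and let $\iota$ be the inclusion of
$X^n\setminus Z_{c+1}$. The quotient $D^c/R^c$ is supported on $Z_{c+1}$, along which
$D^c$ has depth at least two. Hence $D^c=\iota_*\iota^*R^c$ and $R^{c+1}=D^c/R^c$. This
reconstructs $D^\bullet$ functorially from $R^0=R$. The same applies to $C^\bullet$.
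\end{proof}

In particular, for $k=1$ the complex $C^\bullet$ is Scala's resolution.

\begin{remark}
If some of the $E_\alpha$ coincide, we can take isotypic components under the group
permuting them. We can also tensor by $L^{\boxtimes n}$ and use \eqref{coh}. In this way
Theorem \ref{main} resolves the image of every tensor product of Schur functors of
tautological bundles, twisted by $\mathcal D_L$ and by a non-negative power of
$\det\reg_X^{[n]}$.
\end{remark}

\begin{cor}\label{euler}
Let $X$ be projective and $L$ a line bundle on $X$. Then
\begin{multline*}
\sum_{n\ge0}\chi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]}\otimes\mathcal D_L)\,z^n\\
=(1-z)^{-\chi(L)}\sum_{\Theta}\prod_{T\in\Theta}\ \sum_{b\ge1}(-1)^{b-1}
\chi\bigl(W_{b,|T|}^{\sym_b}(\Omega_X)\otimes E_T\otimes L^{\otimes b}\bigr)z^b\,,
\end{multline*}
where $\Theta$ runs through the partitions of the set $[k]$.
\end{cor}
\begin{proof}
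We have $W_{1,0}=\C$ and $W_{b,0}=0$ for $b\ge2$. So a pair $(P,g)$ contributes in
Proposition \ref{terms} only if all blocks outside the image of $g$ are singletons. The
$\sym_n$-orbit of such a pair is determined by the partition $\Theta$ of $[k]$ into the
non-empty fibres of $g$, together with the sizes $b_T$ of the corresponding blocks. The
stabiliser is $\prod_T\sym_{b_T}\times\sym_m$ with $m=n-\sum b_T$. Now apply
\eqref{coh}, the K\"unneth formula, and
$\sum_m\chi(S^m\Ho^*(L))z^m=(1-z)^{-\chi(L)}$.
\end{proof}

\section{The representations $W_{n,k}$}
\subsection{The graphs $\Gamma(a,f)$}
To $a\in\N^n$ and $f\colon[k]\to[n]$ we attach a graph $\Gamma(a,f)$ with multiple edges.
Its vertex set is $[n]$, identified with $\Z/n\Z$. First mark the $n$ integers $na_i+i$.
Then perform the following step for $\alpha=1,\dots,k$ in turn. Let $m$ be the largest
marked integer in the class $f(\alpha)$. For every marked integer strictly between $m$
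and $m+n$, draw an edge from its class to $f(\alpha)$. Then mark $m+n$.

For a graph $\Gamma$ with $n$ vertices we set
\[\tau_\Gamma(y):=\sum_{S}(y-1)^{|S|-n+1}\,,\]
where $S$ runs through the sets of edges which connect all the vertices. This is zero if
$\Gamma$ is disconnected. Otherwise it is the value $T_\Gamma(1,y)$ of the Tutte
polynomial. It has non-negative coefficients, and $\tau_\Gamma(1)$ is the number of
spanning trees. We write $|a|=\sum a_i$.

\begin{theorem}\label{character}
The $\GL_2$-character of $W_{n,k}$ is the finite sum
\[w_{n,k}=\sum_{\substack{a\in\N^n\\a_1=0}}\ \sum_{f\colon[k]\to[n]}
t_2^{|a|}\,\tau_{\Gamma(a,f)}(t_1)\,.\]
For $k\ge1$ we have
\[\dim W_{n,k}=\frac{k!}{n(n+k)}\,[s^k]\,(1+s)\bigl(k+(n+k)s\bigr)^{n-1}e^{ns}\,.\]
\end{theorem}

In particular, $W_{n,k}\ne0$ for $k\ge 1$. For example, $W_{2,2}=\C^3\oplus\V$. The first
dimensions are as follows.
\[\begin{array}{c|cccc}
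&k=1&k=2&k=3&k=4\\\hline
n=2&1&5&18&56\\
n=3&1&18&165&1140\\
n=4&1&56&1140&15232
\end{array}\]

The proof occupies the rest of this section. We set
$a^\alpha:=a+\eps_{f(1)}+\dots+\eps_{f(\alpha)}$ and $b:=a^k$.

\begin{lemma}\label{edges}
For $i<j$, the number of edges of $\Gamma(a,f)$ between $i$ and $j$ is
$d'_{ij}+d''_{ij}$, where
\begin{align*}
d'_{ij}&=\#\{\alpha\mid f(\alpha)=i,\ a^{\alpha-1}_i=a^{\alpha-1}_j\}\,,\\
d''_{ij}&=\#\{h\in\Z\mid a_j<h\le b_j,\ a_i\le h\le b_i\}\,.
\end{align*}
\end{lemma}
\begin{proof}
A step with $f(\alpha)=i$ gives such an edge exactly if
$a_j\le a_i^{\alpha-1}\le a_j^{\alpha-1}$. A step with $f(\alpha)=j$ gives one exactly if
$a_i\le a_j^\alpha\le a_i^\alpha$. The steps of the first kind with
$a_i^{\alpha-1}=a_j^{\alpha-1}$ are counted by $d'_{ij}$. To each of the other steps we
assign the value $h=a^\alpha_{f(\alpha)}$ which it reaches. This is a bijection onto the
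set defining $d''_{ij}$. Its inverse sends $h$ to the step in which the later of the two
coordinates $i,j$ reaches the value $h$.
\end{proof}

\subsection{The character of $R$}
Let $X=\A^2$ and $E_\alpha=\reg_X$ for all $\alpha$. Let $\rho_{n,k}\in\Z[[t_1,t_2]]$ be the
character of $\Ho^0(X^n,R)$, and set $M=(1-t_1)(1-t_2)$. We write $e_r$, $h_r$, $p_1$ for
the usual symmetric functions and use square brackets for plethystic substitution.

For an integer partition $\lambda$, let $\tilde H_\lambda$ be the modified Macdonald
polynomial with parameters $t_1,t_2$. In terms of the arm, leg, coarm and coleg lengths
$\mathsf a,\mathsf l,\mathsf a',\mathsf l'$ of the cells of $\lambda$, set
\[\mathsf B_\lambda=\sum t_1^{\mathsf a'}t_2^{\mathsf l'}\quad,\quad
\mathsf D_\lambda=\prod(1-t_1^{\mathsf a+1}t_2^{-\mathsf l})(1-t_1^{-\mathsf a}t_2^{\mathsf l+1})\,.\]
For a symmetric polynomial $\varphi(z_1,\dots,z_n)$ we set
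\[\langle\varphi\rangle_n:=\sum_{|\lambda|=n}
\frac{(\partial_{p_1}^n\tilde H_\lambda)\,\varphi[\mathsf B_\lambda]}{\mathsf D_\lambda}\,.\]
Haiman's character formula \cite[Section 3]{Hai2} gives $\rho_{n,k}=\langle e_1^k\rangle_n$.

Write $\partial_{p_1}\tilde H_\lambda=\sum_\nu c_{\lambda\nu}\tilde H_\nu$, where $\nu$ is
obtained from $\lambda$ by removing a cell, and let
$x_{\lambda\nu}=\mathsf B_\lambda-\mathsf B_\nu$. The coefficient of $\tilde H_\lambda$ in
$e_1\tilde H_\nu$ is $Mc_{\lambda\nu}\mathsf D_\nu/(x_{\lambda\nu}\mathsf D_\lambda)$. The
summation formula for these Pieri coefficients (see \cite{GHX}, \cite{GHXZ}) reads
\begin{equation}\label{summation}
\sum_\lambda\frac{c_{\lambda\nu}\,x_{\lambda\nu}^r}{\mathsf D_\lambda}
=\frac{h_r[1-M\mathsf B_\nu]}{M\,\mathsf D_\nu}\qquad(r\ge0)\,.
\end{equation}
The next lemma is a variant of the constant term formulas in \cite{Hag} and \cite{GHX}.

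\begin{lemma}\label{ct}
Expanding in powers of the $z_i^{-1}$ and of the $z_i/z_j$ with $i<j$, we have
\[\langle\varphi\rangle_n=\frac1{M^n}\,[z^0]\ \frac{\varphi(z)}{\prod_i(1-z_i^{-1})}
\prod_{i<j}\zeta(z_i/z_j)\quad,\quad\zeta(y):=\frac{(1-y)(1-t_1t_2y)}{(1-t_1y)(1-t_2y)}\,.\]
\end{lemma}
\begin{proof}
We have
$\sum_rh_r[1-M(z_1+\dots+z_{n-1})]z_n^{-r}=(1-z_n^{-1})^{-1}\prod_{i<n}\zeta(z_i/z_n)$.
Expand $\varphi$ in powers of $z_n$ and apply \eqref{summation}. This gives
$\langle\varphi\rangle_n=M^{-1}\langle\psi\rangle_{n-1}$ for the symmetric polynomial
\[\psi=[z_n^0]\ \varphi(z)(1-z_n^{-1})^{-1}\prod_{i<n}\zeta(z_i/z_n)\,.\]
The assertion follows by induction.
\end{proof}

We use three properties of the non-symmetric Hall--Littlewood polynomials from
\cite[Sections 4.3, 4.5 and 5.1]{BHMPS}. In the notation of that paper, let
$\sE_a=E_a(z;t_1^{-1})$ and $\sF_a=F_a(z;t_1)$ for $a\in\Z^n$, with trivial twisting
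permutation. The $\sE_a$ form a basis of the Laurent polynomials in $z_1,\dots,z_n$. They
satisfy the orthogonality relation, Cauchy identity and Pieri rule
\begin{gather}
[z^0]\ \sE_a(z)\,\sF_b(z^{-1})\prod_{i<j}\frac{1-z_i/z_j}{1-t_1z_i/z_j}=\delta_{ab}\,,
\label{orth}\\
\frac{\prod_{i<j}(1-t_1t_2z_iy_j)}{\prod_{i\le j}(1-t_2z_iy_j)}
=\sum_{a\in\N^n}t_2^{|a|}\,\sE_a(z)\,\sF_a(y)\,,\label{cauchy}\\
e_r(z)\,\sE_a=\sum_{|I|=r}t_1^{\#\{i<j\,\mid\,i\in I,\ j\notin I,\ a_i=a_j\}}\,
\sE_{a+\eps_I}\,.\label{pieri}
\end{gather}

\begin{prop}\label{series}
Let $d(a,f)$ be the number of edges of $\Gamma(a,f)$. Then
\[\rho_{n,k}=\frac1{(1-t_1)^n}\sum_{a\in\N^n}\ \sum_{f\colon[k]\to[n]}t_1^{d(a,f)}t_2^{|a|}\,.\]
\end{prop}
\begin{proof}
Apply Lemma \ref{ct} to $\varphi=e_1^k$. By homogeneity, we may replace
$\prod(1-z_i^{-1})^{-1}$ by $h_k(z^{-1})$. Inserting \eqref{cauchy} with $y=z^{-1}$ and
using \eqref{orth}, we get
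\[(1-t_1)^n\rho_{n,k}=\sum_{a\in\N^n}t_2^{|a|}\cdot
\bigl(\text{coefficient of $\sE_a$ in }h_k(z^{-1})\,e_1(z)^k\,\sE_a\bigr)\,.\]
By \eqref{pieri} we have $e_1^k\sE_a=\sum_ft_1^{\sum d'_{ij}}\sE_b$, where $b=a^k$ depends
on $f$. In view of Lemma \ref{edges}, it remains to show that the coefficient of $\sE_a$
in $h_k(z^{-1})\sE_b$ is $t_1^{\sum d''_{ij}}$.

For $m=nh+j$ with $h\in\Z$ and $j\in[n]$, define an operator $\ell_m$ by
\[\ell_m\sE_b=t_1^{\#\{i<j\,\mid\,b_i=b_j\}}\sE_{b-\eps_j}\ \text{ if }b_j=h\quad,\quad
\ell_m\sE_b=0\ \text{ otherwise}\,,\]
for all $b\in\Z^n$. Since $e_r(z^{-1})=e_{n-r}(z)/e_n(z)$, formula \eqref{pieri} gives
\[e_r(z^{-1})\sE_b=\sum_{|J|=r}t_1^{\#\{i<j\,\mid\,i\notin J,\ j\in J,\ b_i=b_j\}}\sE_{b-\eps_J}
=\sum_{m_1<\dots<m_r}\ell_{m_r}\cdots\ell_{m_1}\sE_b\,.\]
To see the second equality, note that a non-zero term on the right lowers the
coordinates in a set $J$ once each, in increasing order of $nb_j+j$. When $j$ is lowered,
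a coordinate $i\in J$ with $i<j$ has already been lowered if and only if $b_i\le b_j$.
In either case its current value differs from $b_j$, so it does not contribute to the
exponent.

Thus $\sum_r(-s)^re_r(z^{-1})$ acts as the product of the $1-s\ell_m$, applied in increasing
order of $m$. As $\ell_m^2=0$, its inverse $\sum_rs^rh_r(z^{-1})$ acts as the product of the
$1+s\ell_m$, applied in decreasing order. Exactly one term of this product leads from
$\sE_b$ to $\sE_a$. It uses the $\ell_{nh+j}$ with $a_j<h\le b_j$. When $\ell_{nh+j}$ is
applied, a coordinate $i<j$ has the value $\max(a_i,\min(b_i,h))$. This equals $h$ exactly
if $a_i\le h\le b_i$. So the total exponent is $\sum d''_{ij}$.
\end{proof}

\subsection{Proof of Theorem \ref{character}}
The global sections of $\W([n],[k])$ have the character $w_{n,k}/M$. By Theorem \ref{main}
and Lemma \ref{product},
\begin{equation}\label{cluster}
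\rho_{n,k}=\sum_P\ \sum_{g\colon[k]\to P}\ \prod_{B\in P}
\frac{(-1)^{|B|-1}\,w_{|B|,|g^{-1}(B)|}}{M}\,.
\end{equation}
These equations determine the $w_{n,k}$ by induction on $n$.

On the other hand, $t_1^{d(a,f)}=\sum_S(t_1-1)^{|S|}$, where $S$ runs through all sets of
edges of $\Gamma=\Gamma(a,f)$. Sorting the sets $S$ by their connected components gives
\[t_1^{d(a,f)}=\sum_P\prod_{B\in P}(t_1-1)^{|B|-1}\tau_{\Gamma_{|B}}(t_1)\,.\]
By Lemma \ref{edges}, the induced subgraph $\Gamma_{|B}$ is
$\Gamma(a_{|B},f_{|f^{-1}(B)})$, where $B$ and $f^{-1}(B)$ are numbered increasingly.
Substituting into Proposition \ref{series} and comparing with \eqref{cluster}, we obtain
\begin{equation}\label{wall}
w_{n,k}=(1-t_2)\sum_{a\in\N^n}\sum_ft_2^{|a|}\,\tau_{\Gamma(a,f)}(t_1)\,.
\end{equation}
Adding $1$ to all marked integers replaces $(a,f)$ by $((a_n+1,a_1,\dots,a_{n-1}),f+1)$.
This preserves the graph up to isomorphism and raises $|a|$ by one. It is a bijection from
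the set of all pairs onto the set of pairs with $a_1\ge1$. Hence \eqref{wall} is the
asserted sum. That sum is finite, because an edge between $i$ and $j$ forces
$|a_i-a_j|\le k$.

Adding $(1,\dots,1)$ to $a$ does not change the graph. So \eqref{wall} is also
$\frac{1-t_2}{1-t_2^n}$ times the sum over the $a$ with $\min a_i=0$. Therefore
$n\dim W_{n,k}$ is the total number of spanning trees of the graphs $\Gamma(a,f)$, with $a$
running through $\Z^n/\Z(1,\dots,1)$. Fix $f$ and set $k_i=|f^{-1}(i)|$. The number
$d'_{ij}+d''_{ij}$ depends on $a$ only through $a_i-a_j$, and its sum over all values of this
difference is
\[k_i+k_j(k_i+1)=(k_i+1)(k_j+1)-1\,.\]
The differences along the edges of a tree can be chosen independently. Thus
\[n\dim W_{n,k}=\sum_f\ \sum_{\text{trees on }[n]}\ \prod_{\text{edges }ij}
\bigl((k_i+1)(k_j+1)-1\bigr)\,.\]
The right-hand side is evaluated in Lemma \ref{trees}.\qed

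\section{Generalisations}
\subsection{Natural bundles}
The \textit{Procesi bundle} is $q_*\reg_{I^nX}$. It carries a fibrewise action of $\sym_n$.

\begin{defin}
A \textit{natural bundle} on $X^{[n]}$ is a bundle given by a finite expression in
$\reg_X^{[n]}$, the $E_\alpha^{[n]}$, $\Omega_{X^{[n]}}$ and the multiplicity bundles of the
irreducible $\sym_n$-representations in the Procesi bundle. The permitted operations are
direct sums, tensor products, duals and Schur functors.
\end{defin}

Let $G:=\GL_2\times\prod_\alpha\GL_{r_\alpha}$. The frames of $\Omega_X,E_1,\dots,E_k$ form a
principal $G$-bundle on $X$. The stabiliser $\Stab(P)\subset\sym_n$ permutes the blocks of
$P$, and we set $G_P:=G^P\rtimes\Stab(P)$. A finite-dimensional representation $W$ of $G^P$
defines a \textit{tensor bundle} $\underline W$ on $\Delta_P\cong X^P$. It is a sum of exterior
products of bundles built from Schur functors of $\Omega_X$, the $E_\alpha$ and their duals.
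If $W$ is a representation of $G_P$, then $\underline W$ is $\Stab(P)$-equivariant. We denote
the induced $\sym_n$-sheaf on $X^n$ by $\cS_P(W)$.

The \textit{model} for $P$ is the surface $Y=\coprod_{B\in P}\A^2$ with trivial bundles of
ranks $r_\alpha$. The expression which defines a natural bundle $F$ also defines a bundle on
$Y^{[n]}$. Let $H^i_P(F)$ be the $i$-th cohomology of its pull-back to the part of $I^nY$
lying over the component $\prod_B(\A^2)^B$ of $Y^n$. This is a finitely generated graded
module over $\C[u_1,v_1,\dots,u_n,v_n]$ with an action of $G_P$.

\begin{theorem}\label{general}
Let $F$ be a natural bundle on $X^{[n]}$. Then $\Phi(F)$ is a finite iterated extension in
$\D^b_{\sym_n}(X^n)$ of objects of the form $\cS_P(W)[-c(P)]$. The factors can be chosen
such that their direct sum is
\[\bigoplus_P\underline{W_P(F)}\,[-c(P)]\,,\]
where $P$ runs through all partitions of $[n]$ and the $G_P$-representations $W_P(F)$ are
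determined recursively by the identities of characters
\begin{equation}\label{recursion}
\sum_i(-1)^i\bigl[H^i_P(F)\bigr]=\sum_c(-1)^c
\Bigl[\bigoplus_{Q\le P,\ c(Q)=c}W_Q(F)\otimes\Sym(\V^{\oplus Q})\Bigr]\,.
\end{equation}
In particular, they depend only on $n$, the ranks $r_\alpha$ and the expression defining $F$.
\end{theorem}

In \eqref{recursion}, the group $G^P$ acts through the diagonal map $G^P\to G^Q$, and
$\Stab(P)$ permutes the summands.

\begin{remark}
One cannot ask for a resolution as in Theorem \ref{main} in this generality. For $n=2$, the
map $p$ is the blow-up of the diagonal. If $F=(\det\reg_X^{[2]})^{-2}$, then $q^*F$ has
degree $-2$ on the exceptional curves, so $\cH^1(\Phi(F))\ne0$.
\end{remark}

\subsection{Infinitesimal automorphisms}
For $U\subset X$ open, let $\mathfrak a(U)$ be the Lie algebra of infinitesimal automorphisms
of $(U,E_1,\dots,E_k)$. An element consists of a vector field $\theta$ and $\C$-linear
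endomorphisms $\theta_\alpha$ of the $E_{\alpha|U}$ with
$\theta_\alpha(hs)=\theta(h)s+h\theta_\alpha(s)$. Equivalently, it is an automorphism over
$\C[\epsilon]/(\epsilon^2)$ which is the identity modulo $\epsilon$. It acts diagonally on $U^n$.

For $V\subset X^n$ open, let $\cQ(V)$ be the abelian category of quasi-coherent sheaves $\M$
on $V$ with an action of $\mathfrak a(U)$ on the sheaf $\M_{|V\cap U^n}$ for every $U$. The
actions are required to satisfy the Leibniz rule and to be compatible with shrinking $U$.
Let $\cQ$ be the category of $\sym_n$-equivariant objects of $\cQ(X^n)$. Via the Lie
derivative, every $\cS_P(W)$ is an object of $\cQ$.

\begin{remark}\label{intrinsic}
As observed in \cite{Hai1}, the isospectral Hilbert scheme can be recovered from the universal
family. The Procesi bundle is a quotient algebra of $\mathcal B=(\reg_X^{[n]})^{\otimes n}$.
The kernel is the radical of the pairing $\mathcal B\times\mathcal B\to\det\reg_X^{[n]}$ given by
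multiplication followed by antisymmetrisation. Indeed, both quotients of $\mathcal B$ are
torsion-free, and they agree over the reduced subschemes. This description is preserved by
flat base change, in particular by taking products with a scheme and by completion.
\end{remark}

It follows that $\mathfrak a(U)$ acts on $I^nU$ and on $q^*F$ for every natural bundle $F$.
Choose a finite affine open cover of $I^nX$ whose members are permuted by $\sym_n$. The direct
image of the \v Cech complex of $q^*F$ then lifts $\Phi(F)$ to $\D^b(\cQ)$. In the same way,
the augmented \v Cech complex of a cover of $X^n\setminus Z_c$ lifts the functor
$R\underline\Gamma_{Z_c}$, with its natural map to the identity, to $\D^b(\cQ)$.

\begin{lemma}\label{homvanish}
The following hold in $\D^b(\cQ)$.
\begin{enumerate}
\item If $\M\in\cQ$ is supported on $Z_c$ and $\cH^i_{Z_c}(\G)=0$ for $i\le m$, then
$\Hom(\M[-m],\G)=0$.
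\item If $\F$ and $\G$ are perverse, then $\Hom(\F[d],\G)=0$ for $d>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), every morphism factors through $R\underline\Gamma_{Z_c}\G$, whose cohomology lies in
degrees $>m$. For (ii), apply (i) to the sheaves $\cH^c(\F)$ with $m=c-d$.
\end{proof}

We say that an object of $\cQ(V_P)$ is \textit{of tensor type} if it has a finite filtration
with quotients of the form $\underline W_{|U_P}$.

\begin{lemma}\label{simple}
\begin{enumerate}
\item The functor $W\mapsto\underline W_{|U_P}$ from representations of $G^P$ to $\cQ(V_P)$ is
fully faithful and sends irreducible representations to simple objects.
\item The objects of tensor type are closed under subobjects, quotients and extensions.
\item The simple $\Stab(P)$-equivariant objects of tensor type are the $\underline W_{|U_P}$
with $W$ an irreducible representation of $G_P$.
\end{enumerate}
\end{lemma}
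\begin{proof}
Let $x=(x_B)\in U_P$ be a closed point, and let $U$ be an affine open set containing all $x_B$.
These points are distinct, so we can prescribe the finite jets of an element of
$\mathfrak a(U)$ at them independently. Hence $\mathfrak a(U)$ spans the tangent space of $U_P$
at $x$. Moreover, the elements whose vector field vanishes at all $x_B$ act on the fibre
$\underline W(x)$ through a surjection onto the Lie algebra of $G^P$.

The Fitting ideals of a coherent $\reg_{U_P}$-module with an action of $\mathfrak a$ are stable
under these vector fields, so each is the zero or the unit ideal. Such a module is therefore
locally free, and a subobject of $\underline W_{|U_P}$ is a subbundle. Its fibre at $x$ is
$G^P$-invariant, because $G^P$ is connected. As $U_P$ is connected, $\underline W_{|U_P}$ is
simple for irreducible $W$. A non-zero morphism between two such objects induces an isomorphism
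of representations on the fibres at $x$. Subtracting the morphism defined by this isomorphism
leaves a non-invertible morphism, hence zero. Since $G^P$ is reductive, this proves (i), and
(ii) follows.

A simple equivariant object of tensor type equals its socle in $\cQ(V_P)$, so it is of the form
$\underline W_{|U_P}$. By (i), linearisations of this object correspond to extensions of $W$ to
$G_P$. This gives (iii).
\end{proof}

\subsection{Tame sheaves}
Let $\mathfrak m$ be the ideal of the graph of the inclusion in $U_P\times X^n$. For a coherent
$\M\in\cQ(X^n)$ we consider the sheaves of jets
\[J^r_P\M:=\pr_{1*}\bigl(\pr_2^*\M/\mathfrak m^r\pr_2^*\M\bigr)\]
on $U_P$. They are objects of $\cQ(V_P)$, and $J^1_P\M=\M_{|U_P}$. We call $\M$ \textit{tame} if
$J^r_P\M$ is of tensor type for all $P$ and $r$.

The functors $J^r_P$ are right exact. Let $0\to\M'\to\M\to\M''\to0$ be an exact sequence of
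coherent objects. By the Artin--Rees lemma, for $s\gg r$ there are surjections
\begin{equation}\label{artinrees}
J^s_P\M'\twoheadrightarrow\ker(J^s_P\M\to J^s_P\M'')\twoheadrightarrow J^r_P\M'\,.
\end{equation}
So the tame sheaves are closed under subobjects, quotients and extensions.

Let $\M\in\cQ$ be tame. The kernel of $J_P^{r+1}\M\to J_P^r\M$ is a quotient of
$S^r\Omega_{X^n}\otimes J^1_P\M$. The weights of the diagonal scalars of $\GL_2^P$ on the
representations occurring in it tend to infinity with $r$. Hence the multiplicity of each
irreducible representation of $G_P$ in $J^r_P\M$ is constant for large $r$. We denote by
$\ch_P(\M)$ the formal sum of the irreducible representations with these limiting
multiplicities. By \eqref{artinrees}, $\ch_P$ is additive in short exact sequences.

A tensor bundle $\underline W$ on $\Delta_Q$ is tame. Indeed, $J^r_P\underline W$ is zero unless
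$Q\le P$. In that case it is filtered with the quotients
\begin{equation}\label{jetsdiag}
(\underline W\otimes S^j\Omega_{\Delta_Q})_{|U_P}\quad,\quad0\le j<r\,.
\end{equation}

\begin{lemma}\label{tame}
For a natural bundle $F$, the sheaves $\M^i=R^ip_*q^*F$ are tame, and
$\ch_P(\M^i)=[H^i_P(F)]$.
\end{lemma}
\begin{proof}
Let $A$ be a finitely generated $\C$-algebra and $x\colon\Spec A\to U_P$ a morphism. It consists
of disjoint sections $x_B$ of $X_A=X\times\Spec A$. By a \textit{chart} at $x$ we mean a choice
of formal coordinates, and of formal frames of the $E_\alpha$, along every $x_B$. Equivalently,
it is an isomorphism between the completion of $(X_A,E_1,\dots,E_k)$ along the sections and the
completion of the model $Y_A$ along its origins. Charts exist locally on $\Spec A$.

Consider the completion of $X^{[n]}_A$ along the Hilbert--Chow fibre over $\sum_B|B|x_B$. It
parametrises the finite flat families of subschemes of the formal neighbourhoods of the $x_B$
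which have length $|B|$ at $x_B$. A chart therefore identifies it, together with its universal
family, with the corresponding completion of $Y^{[n]}_A$. By Remark \ref{intrinsic}, the chart
also identifies the completed isospectral Hilbert schemes, the maps $p$, and the bundles $F$.
Flat base change and the theorem on formal functions now give an isomorphism
\begin{equation}\label{chart}
x^*J^r_P\M^i\cong A\otimes H_r\quad,\quad H_r:=H^i_P(F)/(u_1,v_1,\dots,u_n,v_n)^rH^i_P(F)\,.
\end{equation}
It commutes with base change in $A$ and with isomorphisms of the data over $A$.

Two charts differ by an automorphism $\gamma$ of the completed model which fixes the origins.
The two isomorphisms \eqref{chart} differ by the induced action of $\gamma$ on $A\otimes H_r$.
Suppose that the linear part of $\gamma$, an element of $G^P(A)$, is trivial. Then the conjugates
of $\gamma$ by the dilations $(u,v)\mapsto(su,sv)$ extend to an automorphism over $A[s]$ which is
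the identity at $s=0$. On $A\otimes H_r$, this conjugation multiplies the component of $\gamma$
of degree $e$ by $s^e$. Hence $\gamma-1$ strictly raises degrees.

Consequently, an arbitrary $\gamma$ preserves the descending filtration of $A\otimes H_r$ by
degrees, and it acts on the associated graded module through its linear part. The local
filtrations thus glue to a filtration of $J^r_P\M^i$ whose associated graded sheaf is
$\underline{H_r}_{|U_P}$. An element of $\mathfrak a(U)$, viewed as an automorphism over
$\C[\epsilon]/(\epsilon^2)$, transports charts to charts. So does an element of $\Stab(P)$. By the
naturality of \eqref{chart}, the filtration and the identification of its graded sheaf are
compatible with both actions.
\end{proof}

Let $\Sigma$ be the set of the objects $\cS_P(W)[-c(P)]\in\D^b(\cQ)$, with $W$ an irreducible
representation of $G_P$.

\begin{lemma}\label{devissage}
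Every tame $\M\in\cQ$ lies in the triangulated subcategory generated by $\Sigma$.
\end{lemma}
\begin{proof}
The restriction of $\M$ to each stratum is locally free, so $\supp\M$ is a union of partial
diagonals. Let $\Delta_P$ be an irreducible component of it. We use induction on the support and
then on the length of $\M$ at the generic point of $\Delta_P$.

The sheaf $\M_{|V_P}$ is supported on $U_P$. Its graded pieces with respect to the powers of the
ideal of $\Delta_P$ are of the form $J^1_P\M'$ with $\M'\subset\M$. Hence it is of tensor type. By
Lemma \ref{simple}, it has an equivariant quotient $\underline W_{|U_P}$ with $W$ an irreducible
representation of $G_P$. The complement of $U_P$ in the smooth variety $\Delta_P$ has codimension
at least two, so the quotient map extends to $\M\to\underline W$. By adjunction we get a morphism
$\M\to\cS_P(W)$ in $\cQ$ which is surjective on all translates of $V_P$. Its kernel and cokernel
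are tame. The cokernel has smaller support than $\M$, and the kernel has smaller length at the
generic point of $\Delta_P$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $S=\cS_P(W)[-c]$ and $S'=\cS_{P'}(W')[-c']$ be in $\Sigma$. Since $\underline{W'}$ is a vector
bundle on a smooth variety, we have for every $m\ge c'$
\begin{equation}\label{depthS}
\cH^i_{Z_m}(S')=0\quad\text{for }i<2m-c'\,.
\end{equation}
In particular, the objects of $\Sigma$ are perverse.

We claim that a non-zero morphism $S\to S'$ is invertible. For $c<c'$ there is none, for degree
reasons. For $c>c'$ there is none by \eqref{depthS} and Lemma \ref{homvanish} (i), because
$2c-c'>c$. For $c=c'$ it is a morphism of sheaves, which is determined by its restriction to
$V_{P'}$. This restriction vanishes unless $P$ and $P'$ lie in the same $\sym_n$-orbit, so we may
assume $P=P'$. By Lemma \ref{simple}, the morphism is then induced by a non-zero homomorphism
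$W\to W'$, which is invertible. This proves the claim.

By Lemmas \ref{tame} and \ref{devissage}, the object $\Phi(F)$ lies in the triangulated category
generated by $\Sigma$. It is perverse by Lemma \ref{perverse}. Together with
Lemma \ref{homvanish} (ii), this verifies all hypotheses of Lemma \ref{extension}. So $\Phi(F)$ is
an iterated extension of objects of $\Sigma$ in $\D^b(\cQ)$. Forgetting the action of
$\mathfrak a$ gives the first assertion.

Define the $W_P(F)$ by the direct sum of these factors. The function $\sum_i(-1)^i\ch_P\cH^i$ is
additive in triangles of complexes with tame cohomology. Evaluating it with Lemma \ref{tame} and
\eqref{jetsdiag} gives \eqref{recursion}. The character of $\Sym(\V^{\oplus P})$ is invertible, with
inverse $\sum_j(-1)^j[\wedge^j\V^{\oplus P}]$. Hence \eqref{recursion} determines $W_P(F)$ from the
$W_Q(F)$ with $Q<P$.\qed

\begin{cor}\label{eulergen}
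Let $X$ be projective and $F$ a natural bundle on $X^{[n]}$. Set
\[\beta^i:=\sum_P\dim\Ho^{i-c(P)}\bigl(X^P,\underline{W_P(F)}\bigr)^{\Stab(P)}\,,\]
where $P$ runs through representatives of the $\sym_n$-orbits. Then
\[\dim\Ho^i(X^{[n]},F)\le\beta^i\quad,\quad\chi(X^{[n]},F)=\sum_i(-1)^i\beta^i\,.\]
\end{cor}
\begin{proof}
Apply \eqref{coh} and the long exact sequences given by Theorem \ref{general}.
\end{proof}

Taking $F=F_1^\vee\otimes F_2$ gives the Euler bicharacteristic of any two tensor products
$F_1,F_2$ of tautological bundles. For $n=2$ this was computed in \cite{Kru}.

\appendix
\section{Spanning trees}
\begin{lemma}\label{trees}
Let $n,k\ge1$ and $N=n+k$. For $f\colon[k]\to[n]$ set $y_i=|f^{-1}(i)|+1$. Then
\[\sum_f\ \sum_{\textup{trees on }[n]}\ \prod_{\textup{edges }ij}(y_iy_j-1)
=\frac{k!}{N}\,[s^k]\,(1+s)(k+Ns)^{n-1}e^{ns}\,.\]
\end{lemma}
\begin{proof}
Fix $f$, and let $\kappa$ be the inner sum. Let $D$ be the diagonal matrix with entries
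$D_i=Ny_i-n=N|f^{-1}(i)|+k$, and let $J$ be the matrix with all entries $1$. Since $\sum y_i=N$,
the Laplacian of the edge weights $y_iy_j-1$ is $D-yy^{\mathsf T}+J$. By the matrix-tree theorem,
its adjugate is $\kappa J$. Subtracting the rank one matrix $J$ from the Laplacian therefore gives
\[-n^2\kappa=\det(D-yy^{\mathsf T})=\Bigl(1-\sum_i\frac{y_i^2}{D_i}\Bigr)\prod_iD_i\,.\]
Inserting $y_i=(D_i+n)/N$ and $\sum D_i=N^2-n^2$, we find
\[\kappa=\frac1{N^2}\Bigl(1+\sum_i\frac1{D_i}\Bigr)\prod_iD_i\,.\]
We sum over $f$ using $\sum_m(Nm+k)s^m/m!=(k+Ns)e^s$. The result is
\[\frac{k!}{N^2}\,[s^k]\,\bigl((k+Ns)^n+n(k+Ns)^{n-1}\bigr)e^{ns}\,,\]
and $k+Ns+n=N(1+s)$.
\end{proof}

\section{Iterated extensions}
The following is a standard property of simple-minded collections; compare
\cite[Section 1.3]{BBD} and \cite{Ric}. We include a proof of the form which we need.

\begin{lemma}\label{extension}
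Let $\Sigma$ be a set of non-zero objects of a triangulated category. Assume that for
$S,S'\in\Sigma$ every non-zero morphism $S\to S'$ is invertible, and that $\Hom(S[d],S')=0$ for
$d>0$. Let $\F$ be an object of the triangulated subcategory generated by $\Sigma$ under shifts
and cones, such that
\[\Hom(S[d],\F)=0=\Hom(\F[d],S)\quad\text{for all $S\in\Sigma$ and $d>0$}\,.\]
Then $\F$ is a finite iterated extension of objects of $\Sigma$.
\end{lemma}
\begin{proof}
There is a chain $0=\F_0\to\F_1\to\dots\to\F_m=\F$ whose cones are objects $S_i[d_i]$ with
$S_i\in\Sigma$. Choose it with $m$ minimal. Suppose that $d_i<d_{i+1}$. Then the connecting
morphism $S_{i+1}[d_{i+1}]\to S_i[d_i+1]$ is zero or invertible. If it were invertible, then
$\F_{i-1}\cong\F_{i+1}$, contrary to minimality. So it is zero, and by the octahedral axiom the
two factors can be interchanged. We may therefore assume $d_1\ge\dots\ge d_m$.

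Suppose that $d_1>0$. Then $S_1[d_1]\to\F$ is zero, so its cone has $S_1[d_1+1]$ as a direct
summand. But this cone is an iterated extension of objects $S_i[d_i]$ with $d_i\le d_1$, and so
receives no non-zero morphism from $S_1[d_1+1]$. This is a contradiction. Dually, $d_m<0$ is
impossible. Hence all $d_i$ are zero.
\end{proof}

\end{document}
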